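\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\title[The affine group of the parabola surface]{Mixing and distribution of orbits for the affine group of the parabola surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\GL{\textit{GL}}
\def\SL{\textit{SL}}
\def\hol{\textit{hol}}
\def\Cyl{\mathcal{C}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\sL{\mathsf{L}}
\def\sR{\mathsf{R}}
\def\eps{\epsilon}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}
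\begin{abstract}
Hooper showed that the powers of a hyperbolic affine automorphism of the infinite parabola surface mix cylinders at the rate $m^{-3/2}$. His formula is extended here to the whole affine group. Outside one explicit borderline family, the sequences of automorphisms which mix are characterized by a polygon inequality. A typical automorphism $G$ is shown to mix at the rate $(\log\|G\|)^{-3}$. With this normalization, averages over norm balls satisfy a pointwise ergodic theorem on $L^1\cap L^p$ for every $p>1$. The theorem fails for $p=1$.
\end{abstract}
\maketitle

The parabola surface $S$ is made from the convex hulls of $\{(n,n^2)\}_{n\in\Z}$ and $\{(n,-n^2)\}_{n\in\Z}$ by identifying parallel sides. Its area and genus are infinite. Hooper \cite{H08,H14} identified its affine automorphism group with the level two congruence subgroup $\Gamma$ of $\GL(2,\Z)$, and found a deformation $G\mapsto G_c$ of this group, with $G_1=G$. Write $|X|$ for the area of $X$. He proved in \cite{H08,H19} that a hyperbolic $H\in\Gamma$ and any two cylinders $A,B$ satisfy
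\begin{equation}\label{eq:hooper}
|H^mA\cap B|\sim\frac{(m v_H)^{-3/2}}{4\sqrt{2\pi}}\,|A|\,|B|,
\end{equation}
where $v_H>0$ is the logarithmic derivative at $c=1$ of the spectral radius of $H_c$.

We replace the powers $H^m$ by an arbitrary sequence $G_k\in\Gamma$. Call the sequence {\em mixing} if there are $\kappa_k>0$ with $|G_kA\cap B|\sim\kappa_k|A||B|$ for all cylinders $A,B$. The continued fraction expansion of $G$ gives a finite list of integers $a_1\geq a_2\geq\ldots$, which we call its {\em steps}. Theorem \ref{thm:criterion} says that mixing is equivalent to
\begin{equation}\label{eq:polygon}
\lim_{k\to\infty}\Big(\sum_{i\geq2}\frac{a_i(G_k)^2}{a_i(G_k)+t}-a_1(G_k)\Big)=+\infty
\qquad\text{for every }t>0.
\end{equation}
The only exceptions to necessity come from sequences whose steps are, up to bounded error, the sides of a flat triangle. Some of these do mix, and we do not classify them. Theorem \ref{thm:rates} computes $\kappa_k$, under a nondegeneracy condition, from a random flight in $\R^3$ with these step lengths. Equation \ref{eq:hooper} is an instance of the Gaussian case.

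The Gaussian case turns out to be rare in $\Gamma$. Let $\Gamma_R=\{G\in\Gamma:\|G\|\leq R\}$, for any norm. While equation \ref{eq:hooper} has the order $(\log\|G\|)^{-3/2}$, most elements of $\Gamma_R$ mix at the order $(\log\|G\|)^{-3}$. Theorem \ref{thm:typical} gives the limit law. Averaging over $\Gamma_R$ also removes the restriction to cylinders. By theorem \ref{thm:ergodic}, if $f\in L^1(S)\cap L^p(S)$ with $p>1$, then
\begin{equation}\label{eq:ergodic}
\lim_{R\to\infty}\frac{(\log R)^3}{\#\Gamma_R}\sum_{G\in\Gamma_R}f(Gx)=4\pi^2\int_Sf
\end{equation}
for almost every $x\in S$. This is false for $p=1$. For the Euclidean matrix norm, it says that almost every orbit visits a given measurable set $B$ of finite positive area asymptotically $8\pi^2|B|R^2/(\log R)^3$ times. In contrast, each hyperbolic element is totally dissipative \cite{H19}.

Our starting point is Hooper's reduction of areas to intersection numbers, together with his integral formula for the latter. The polynomials in this formula are, after a change of variable, Alexander polynomials of two-bridge links. Their log-concavity is due to Banfield \cite{Ban} in the case of knots. We include a proof by total positivity, since we need a slightly stronger statement. The passage from large partial quotients to Poisson and Cauchy laws is familiar from work of Kesten \cite{Kes} and Dolgopyat and Sarig \cite{DS} on rotations. The last step toward equation \ref{eq:ergodic} adapts the velocity averaging argument of \cite{GLPS}. Orbits of norm balls in an infinite measure space were counted by Ledrappier \cite{Led} and Nogueira \cite{Nog} for linear actions on the plane. See \cite{JS} for affine orbits on closed translation surfaces.

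Section \ref{sect:surface} defines the steps and reduces areas to coefficients of polynomials. Section \ref{sect:mixing} treats individual sequences, and section \ref{sect:orbits} treats norm balls. Four lemmas on the polynomials are proved in the appendix. We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ when $f\ll g\ll f$.

\section{The surface and its affine automorphisms}\label{sect:surface}

\subsection{Cylinders}
We recall the following from \cite{H08,H14}, using coordinates in the basis $(1,0),(1,1)$ from now on. The surface has maximal horizontal cylinders $\Cyl_1,\Cyl_3,\ldots$ and maximal vertical cylinders $\Cyl_2,\Cyl_4,\ldots$, and each family fills $S$. The cylinder $\Cyl_n$ has width $n$ and circumference $2n$. It is the union of the rectangles $\Pi_{n-1}$ and $\Pi_n$, where $\Pi_n=\Cyl_n\cap\Cyl_{n+1}$ and $\Pi_0=\emptyset$. The corners of the rectangles are the singular points.

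We identify an affine automorphism with its derivative in $\Gamma$. The group is generated by the {\em sign matrices} $\mat{\pm1}00{\pm1}$, which preserve each rectangle, and by $D=\mat1201$ and $D^\top$, which twist once in every horizontal, respectively vertical, cylinder. Every maximal cylinder is $H\Cyl_n$ for some $H\in\Gamma$ and some $n$. The deformation $G_c$ fixes $D$ and the sign matrices, and replaces $D^\top$ by $\mat10{c+1}1$. Using the Euclidean matrix norm, we set
$$V(G)=\frac{d}{dc}\log\|G_c\|_2\Big|_{c=1}\qquad\text{and}\qquad\sigma(G)=2\sqrt{V(G)}.$$

Let $\D_n=\Pi_1\cup\ldots\cup\Pi_n=\Cyl_n\cup\Cyl_{n-2}\cup\ldots$. Then $|\D_n|\sim n^3/3$, and each generator above, as well as its inverse, maps $\D_n$ into $\D_{n+1}$.

\subsection{The steps of an automorphism}
Let $J=\mat0110$. Let $\M$ be the monoid of nonnegative matrices in $\SL(2,\Z)$ which are congruent modulo two to the identity or to $J$. Given $G\in\Gamma\cup\Gamma J$, take absolute values of the entries, which amounts to multiplying on both sides by sign matrices. Then exchange the columns if the determinant is $-1$. Call the result $M(G)\in\M$.

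Each $M\in\M$ is a unique word in the letters $\sL=\mat1011$ and $\sR=\mat1101$. Cutting this word after every prefix that lies in $\M$ writes $M$ as a product of the {\em factors}
$$T_a=\sL\sR^{a-1}\sL=\begin{bmatrix}a&a-1\\a+1&a\end{bmatrix}\quad\text{and}\quad T_a^\top=JT_aJ,\qquad a\geq1.$$
We group the factors into {\em blocks}. A factor with $a\geq2$ is a block with step $a$. A maximal power of $T_1=D^\top$ or of $T_1^\top=D$ is a {\em twist block}, and has step $1$. The {\em steps} $a_1(G)\geq a_2(G)\geq\ldots$ are the steps of the blocks of $M(G)$, sorted and followed by zeros. We write
$$s_i=(a_i^2+a_{i+1}^2+\ldots)^{1/2}.$$

\begin{proposition}\label{prop:stable}
For fixed $H,H'\in\Gamma$, the steps of $G$ and of $HGH'$ differ by a bounded amount in $\ell^1$.
\end{proposition}
\begin{proof}
Transposition and multiplication by signed permutation matrices preserve the steps. So it is enough to multiply $M$ or $\varepsilon M$ on the left by $T_1$, where $M\in\M$ and $\varepsilon=\mat{-1}001$. In the first case a factor is added. In the second we use $T_1\varepsilon T_a=-JT_{a-1}$ and $T_1\varepsilon T_a^\top=-JT_{a+1}^\top$, where $T_0$ is a signed permutation matrix. The index of the first factor changes by one.
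\end{proof}

\subsection{Intersections of cylinders}
Put $\chi_n=z^{n-1}+z^{n-3}+\ldots+z^{1-n}$, $\chi_0=0$ and $\lambda=\chi_2$, so that $\lambda\chi_n=\chi_{n-1}+\chi_{n+1}$. Define a representation $G\mapsto G(z)$ of $\Gamma\cup\Gamma J$ by fixing the signed permutation matrices and setting $D(z)=\mat1\lambda01$. On $\Gamma$ it is the conjugate of $G_c$ by $\mat{\lambda/2}001$, where $\lambda^2=2c+2$. Since $T_{a+1}=T_1\mat01{-1}0T_a$, induction gives
$$T_a(z)=\begin{bmatrix}\chi_a&\chi_{a-1}\\\chi_{a+1}&\chi_a\end{bmatrix}.$$
Thus a nonzero entry of a block with step $a$ is a positive integer multiple of some $\chi_b$ with $|b-a|\leq1$.

For a Laurent polynomial $Q=\sum Q_jz^j$ with $Q_j=Q_{-j}$, let $\langle Q\rangle$ be the constant term of $-\frac12(z-z^{-1})^2Q$. Then
\begin{equation}\label{eq:bracket}
\langle Q\rangle=\frac2\pi\int_0^\pi Q(e^{it})\sin^2t\,dt
\qquad\text{and}\qquad
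\langle\chi_l\chi_bQ\rangle=Q_{b-l}-Q_{b+l}.
\end{equation}
If the exponents in $P$ all have the parity of $l-1$, we call $l\geq1$ {\em admissible} and set
$$\kappa_l(P)=\frac{\langle\chi_lP\rangle}{2lP(1)}.$$
The next statement is Hooper's formula in our notation.

\begin{proposition}\label{prop:area}
Let $e_n=(1,0)$ for odd $n$ and $e_n=(0,1)$ for even $n$. Suppose $G\Cyl_m$ and $\Cyl_n$ are not parallel, and let $P=\pm G(z)e_m\wedge e_n$ be the corresponding entry of $M(G)(z)$. Then
$$\frac{|G\Cyl_m\cap\Cyl_n|}{|\Cyl_m||\Cyl_n|}=\frac{\langle\lambda\chi_m\chi_nP\rangle}{4mnP(1)}.$$
This is a convex combination of the $\kappa_l(P)$ with $l\leq m+n$ admissible. It vanishes unless $|n-a_1|\leq m+1+\sum_{i\geq2}a_i$.
\end{proposition}
\begin{proof}
The core curves $\gamma_n$ of the $\Cyl_n$, oriented along $e_n$, form a basis for the homology of $S$ with the singularities removed \cite{H08}. Represent $\gamma_n$ by the vector $\chi_ne_n$. The twist $D$ fixes $\gamma_n$ for odd $n$ and adds $\gamma_{n-1}+\gamma_{n+1}$ to it for even $n$, so it acts by $D(z)$. The other generators are checked in the same way, and so $G$ acts by $G(z)$. Checking on the basis, the holonomy of a class $x$ is $2x(1)$, and the intersection number of $x$ and $y$ is $\langle\lambda\,x\wedge y\rangle$.

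For nonparallel cylinders with cores $\gamma,\gamma'$, the ratio $|A\cap B|/(|A||B|)$ equals
\begin{equation}\label{eq:rho}
\varrho(\gamma,\gamma')=\frac{\#(\gamma\cap\gamma')}{|\hol(\gamma)\wedge\hol(\gamma')|},
\end{equation}
because each crossing contributes one parallelogram. All crossings have the same sign, and the formula follows. Next, $\lambda\chi_m\chi_n=\sum_{l\leq m+n}N_l\chi_l$ with $N_l\geq0$ and $\sum lN_l=2mn$. Finally, $P$ is a positive combination of products $\prod\chi_{b_i}$ with $|b_i-a_i|\leq1$, and the bracket of a product of $\chi$'s vanishes if one degree exceeds the sum of the others.
\end{proof}

Since the ratio depends only on the core curves, we may assume below that all cylinders are maximal.

\subsection{Step polynomials}
A {\em step polynomial} is a product of boundedly many nonzero entries of matrices $M(z)$ with $M\in\M$. Its steps are those of all these matrices together. The number of entries used will be bounded by an absolute constant.

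Let $P$ be a step polynomial and $\tau\geq0$. Let $P^\tau$ be the probability distribution with mass $P_je^{\tau j}/P(e^\tau)$ at $j$. It lives on one parity class of integers. We write $\mu(P,\tau)$ for its mean and $\sigma(P)$ for the standard deviation of $P^0$. A distribution on a parity class is {\em log-concave} if its support has no gaps and $p_j^2\geq p_{j-2}p_{j+2}$. This property is preserved by convolution, and it implies
\begin{equation}\label{eq:max}
\max_jp_j\asymp(1+\text{standard deviation of }p)^{-1}.
\end{equation}
See \cite[Theorem 1.1 and Corollary 4.3]{BMM}. The following lemmas are proved in section \ref{sect:appendix}.

\begin{lemma}[Shape]\label{lem:shape}
A step polynomial $P$ is a nonnegative integer combination of the $\chi_l$, and each $P^\tau$ is log-concave. If $P$ is an entry of $M(HGH')(z)$ with $H,H'$ fixed, then $\sigma(P)=\sigma(G)+O(1)$.
\end{lemma}

\begin{lemma}[Mean and variance]\label{lem:moments}
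We have $1+\sigma(P)\asymp1+s_1$, and $\sigma(P)^2=\frac13\sum_{i\leq h}a_i^2+O(ha_1+s_{h+1}^2)$ for all $h$. There is a constant $C$ such that for all sufficiently small $\tau>0$,
$$\sum_i\frac{a_i^2}{a_i+C/\tau}-O(1)\leq\mu(P,\tau)\leq\sum_i\frac{a_i^2}{a_i+1/(C\tau)}.$$
\end{lemma}

For $x\in\ell^2$ and $\beta\geq0$, define the {\em random flight} $W(x,\beta)=\sum x_i{\bf u}_i+\beta{\bf Z}$. Here the ${\bf u}_i$ are uniform on the unit sphere of $\R^3$, ${\bf Z}$ is a standard Gaussian vector, and all are independent. A coordinate of ${\bf u}_i$ is uniform on $[-1,1]$. The next two lemmas concern sequences of step polynomials with $\sigma=\sigma(P)\to\infty$.

\begin{lemma}[Limit law]\label{lem:limit}
If $a_i/\sigma\to x_i$ for every $i$, then $\beta^2=1-\frac13\sum x_i^2$ is nonnegative, and $P^0$ rescaled by $1/\sigma$ converges to the law of a coordinate of $W(x,\beta)$.
\end{lemma}

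\begin{lemma}[No plateau]\label{lem:plateau}
Let $j,j'$ have the parity of the exponents of $P$. If $j=O(1)$, $j'\geq\frac32a_1$ and $j'\gg\sigma$, then eventually $P_j-P_{j'}\gg P(1)/\sigma$.
\end{lemma}

We will often cut a matrix product between blocks and expand. Boundedly many cuts write a step polynomial as a sum of boundedly many step polynomials with the same steps.

\begin{lemma}\label{lem:split}
For $h\leq4$, a step polynomial $P$ is a sum of boundedly many step polynomials $Q^{(1)}\cdots Q^{(h)}$ with the same steps as $P$, in which $1+\sigma(Q^{(i)})\gg s_i(P)$.
\end{lemma}
\begin{proof}
Cut out the blocks with the $h$ largest steps. Divide the others into $h$ consecutive groups, each with sum of squared steps at least $s_{h+1}^2/h-a_{h+1}^2$. Assign the $i$-th largest block to the $i$-th group. Its sum of squares is now at least $\max(a_i^2,s_{h+1}^2/h)\gg s_i^2$. Expand at the cuts and apply lemma \ref{lem:moments}.
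\end{proof}

\section{Mixing sequences}\label{sect:mixing}

Call a sequence in $\Gamma$ {\em degenerate} if $a_3\to\infty$ while $|a_1-a_2-a_3|$ and $\sum_{i\geq4}a_i$ stay bounded.

\begin{theorem}[Mixing criterion]\label{thm:criterion}
A sequence in $\Gamma$ which satisfies equation \ref{eq:polygon} is mixing. A mixing sequence with no degenerate subsequence satisfies equation \ref{eq:polygon}. In particular, the two conditions are equivalent when the number of blocks tends to infinity.
\end{theorem}

When $\beta>0$ or $x$ has at least four nonzero terms, put
$$\K(x,\beta)=\frac2\pi\int_0^\infty t^2e^{-\beta^2t^2/2}\prod_i\frac{\sin x_it}{x_it}\,dt.$$
By Fourier inversion, this is $4\pi$ times the density of $W(x,\beta)$ at the origin.

\begin{theorem}[Mixing rates]\label{thm:rates}
Suppose $\sigma(G_k)\to\infty$ and $a_i(G_k)/\sigma(G_k)\to x_i$ for every $i$. Let $\beta^2=1-\frac13\sum x_i^2$. If $\beta>0$ or $x_4>0$, then for all cylinders $A,B$,
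$$\lim_{k\to\infty}\sigma(G_k)^3|G_kA\cap B|=\K(x,\beta)|A||B|.$$
In particular, if $a_1^2=o(\sum a_i^2)$ along a divergent sequence, then
$$|G_kA\cap B|\sim\frac{V(G_k)^{-3/2}}{4\sqrt{2\pi}}|A||B|.$$
\end{theorem}

The powers of a hyperbolic $H$ have bounded partial quotients, hence bounded steps, and $V(H^m)\sim mv_H$. So the last formula contains equation \ref{eq:hooper}. For another example, let $H$ have positive entries, let $a=a(m)$ be odd, and let $m\to\infty$. Then $T_aH^m$ has the same rate as $H^m$ when $a=o(\sqrt m)$, and it is mixing exactly when $a=o(m)$.

\subsection{An asymptotic formula}

\begin{proposition}\label{prop:local}
Every step polynomial satisfies $0\leq\kappa_l(P)\ll(1+s_4)^{-3}$, uniformly in admissible $l$. In the situation of lemma \ref{lem:limit}, if $\beta>0$ or $x_4>0$, then $\sigma^3\kappa_l(P)\to\K(x,\beta)$ for any admissible $l=o(\sigma)$.
\end{proposition}
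\begin{proof}
A unimodal coefficient sequence has total variation twice its maximum, so $|Q(e^{it})|\leq\max Q_j/|\sin t|$ for a step polynomial $Q$. Lemma \ref{lem:split} with $h=4$ and equation \ref{eq:max} give
$$|P(e^{it})|/P(1)\ll(1+s_4t)^{-4}\qquad\text{for }0\leq t\leq\pi/2.$$
Since $\chi_lP$ has even exponents, equation \ref{eq:bracket} gives
$$\kappa_l(P)=\frac2\pi\int_0^{\pi/2}\frac{P(e^{it})}{P(1)}\,\frac{\sin lt}{l\sin t}\,\sin^2t\,dt.$$
The upper bound follows, and the lower bound comes from lemma \ref{lem:shape}. If $\beta>0$ or $x_4>0$, then $s_4\gg\sigma$ by lemma \ref{lem:moments}. Substitute $t=u/\sigma$, and use lemma \ref{lem:limit} and dominated convergence.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:rates}]
Write $A=H'\Cyl_m$ and $B=H^{-1}\Cyl_n$. By proposition \ref{prop:stable} and lemma \ref{lem:shape}, the entries of $M(HG_kH')(z)$ have standard deviation asymptotic to $\sigma(G_k)$, with the same limits $x_i$. Apply propositions \ref{prop:area} and \ref{prop:local}. For the last assertion, $x=0$ by lemma \ref{lem:moments}, and $\K(0,1)=\sqrt{2/\pi}$.
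\end{proof}

\subsection{The polygon inequality is sufficient}

\begin{proposition}\label{prop:ratio}
Assume equation \ref{eq:polygon}. Let $P$ be the entry of $M(G_k)(z)$ in a fixed position, with exponents of a fixed parity. For fixed admissible $l,l'$, the numbers $\kappa_l(P)$ and $\kappa_{l'}(P)$ are eventually positive and their ratio tends to one.
\end{proposition}
\begin{proof}
We may pass to subsequences freely. The hypothesis gives $\sum_{i\geq2}a_i-a_1\to\infty$, so $s_3\to\infty$. If $a_1=o(s_3)$, proposition \ref{prop:local} applies with $\beta=1$. So assume $a_1\gg s_3$.

Cutting out the largest block writes $P$ as a sum of at most four products $\chi_bQ$, where $|b-a_1|\leq1$ and $Q$ has steps $a_2,a_3,\ldots$. We keep the notation $a_i,s_i$ for the steps of $P$. By equation \ref{eq:bracket}, $\langle\chi_l\chi_bQ\rangle$ is the sum of $l$ consecutive differences $q_j=Q_{j-1}-Q_{j+1}$. So it suffices to prove
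\begin{equation}\label{eq:goal}
q_j>0\quad\text{and}\quad q_{j+2}\sim q_j\qquad\text{for admissible }j=a_1+O(1).
\end{equation}
This property passes to sums of boundedly many terms, so we may split $Q$ further.

Suppose $s_4$ is bounded. We may take $Q=\chi_{b'}\chi_{b''}Q'$, where $b'=a_2+O(1)$, $b''=a_3+O(1)$ and $Q'$ has bounded degree. The coefficients of $\chi_{b'}\chi_{b''}$ drop by one at each place between $|b'-b''|$ and $b'+b''$. The index $j$ lies in this interval, at a distance from the ends tending to infinity. Hence $q_j=q_{j+2}=Q'(1)$.

Now suppose $s_4\to\infty$. By lemma \ref{lem:split} we may take $Q=Q^{(1)}Q^{(2)}Q^{(3)}$, where the first two factors have standard deviation $\gg s_3$ and the third has standard deviation $\gg s_4$. Define $\tau\geq0$ by $Q_{j+1}=e^{-2\tau}Q_{j-1}$.

First, $\tau$ is eventually defined and tends to zero. Otherwise $Q_{j+1}\leq e^{-4\tau_1}Q_{j-1}$ along a subsequence, for a fixed small $\tau_1>0$. By log-concavity $Q^{\tau_1}$ then decays geometrically beyond $j$, so $\mu(Q,\tau_1)\leq a_1+O(1)$. This contradicts lemma \ref{lem:moments} and equation \ref{eq:polygon}.

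Second, $\tau\gg1/s_3$. By log-concavity it is enough to find $j_0\leq j$ with $q_{j_0}\gg Q_{j_0-1}/s_3$. If $a_2=o(s_3)$, then $\sigma(Q)\asymp s_3$ and we take $j_0\asymp s_3$. Lemma \ref{lem:plateau} and equation \ref{eq:max} bound $Q_{j_0+1}/\max Q_i$ away from one. This is a product of $O(s_3)$ consecutive ratios, of which $Q_{j_0+1}/Q_{j_0-1}$ is the smallest, and the claim follows. If $a_2\gg s_3$, take $j_0=a_2+O(1)$. Write $Q$ as a sum of terms $\chi_{b'}Q'$ with $b'=a_2+O(1)$, where $Q'$ has steps $a_3,a_4,\ldots$. Such a term contributes at most $Q'(1)$ to $Q_{j_0-1}$. It contributes $Q'_{j_0-b'}-Q'_{j_0+b'}\gg Q'(1)/s_3$ to $q_{j_0}$, by lemma \ref{lem:plateau}. The claim follows again.

Third, we bound the second differences of $Q^\tau$. Let $m_i$ be the largest mass of $(Q^{(i)})^\tau$, attained at $n\geq0$. If $n\leq1/\tau$, then $m_i\leq e\max(Q^{(i)})^0$, since $Q^{(i)}(e^\tau)\geq Q^{(i)}(1)$. If $n>1/\tau$, then all the masses in $[n-1/\tau,n]$ are at least $m_i/e$, so $m_i\ll\tau$. Therefore $m_1,m_2\ll\tau$ and $m_3\to0$. Now $Q^\tau$ is the convolution of these three distributions. Applying one difference to each of two of them bounds its second differences by $4m_1m_2m_3$. Since variances add, equation \ref{eq:max} gives $\max Q^\tau\gg\min m_i$. So the second differences are $o(\tau)\max Q^\tau$.

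By the choice of $\tau$, the maximum of $Q^\tau$ is attained at both $j-1$ and $j+1$. It follows that $Q_{j+3}=e^{-2\tau}(1+o(\tau))Q_{j+1}$. Thus $q_j$ and $q_{j+2}$ are both asymptotic to $2\tau Q_{j-1}$, which proves equation \ref{eq:goal}.
\end{proof}

\begin{proof}[Proof of sufficiency in theorem \ref{thm:criterion}]
By proposition \ref{prop:stable}, equation \ref{eq:polygon} also holds for every sequence $HG_kH'$. Propositions \ref{prop:area} and \ref{prop:ratio} therefore give, for each pair of cylinder directions $u,u'$, numbers $\kappa_k(u,u')>0$ with $|G_kA\cap B|\sim\kappa_k(u,u')|A||B|$ for all cylinders $A,B$ in these directions. The set $H\D_n$ is a finite union of parallel cylinders, and $\D_{n-r}\subset H\D_n\subset\D_{n+r}$, where $r$ is the word length of $H$. Since $|\D_{n+r}|/|\D_n|\to1$ as $n\to\infty$, comparing these sets shows that all the sequences $\kappa_k(u,u')$ are asymptotic to one another.
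\end{proof}

\subsection{The polygon inequality is necessary}

\begin{proof}[Proof of necessity in theorem \ref{thm:criterion}]
Suppose $G_k$ is mixing and equation \ref{eq:polygon} fails. After passing to a subsequence, the quantity $\Phi_t$ under the limit is bounded above for some $t$. We must find a degenerate subsequence.

Let $P$ be $\lambda$ times the entry associated to $G_k\Cyl_1$ and the horizontal cylinders. By proposition \ref{prop:area}, $\langle P\rangle>0$ for large $k$, and
\begin{equation}\label{eq:linear}
\langle\chi_lP\rangle/\langle P\rangle\to l\qquad\text{for every odd }l.
\end{equation}
In particular $\deg P\to\infty$, so $\sum a_i\to\infty$. Since $\Phi_t\geq\sum_{i\geq2}a_i/(1+t)-a_1$, we get $a_1\to\infty$. Write $P=\sum\chi_bQ$ as before, and put $u_i=\sum Q_{b+i}$. Then $\langle\chi_lP\rangle=u_{-l}-u_l$.

Suppose the number of blocks tends to infinity along a subsequence. Each nonzero step after the first contributes at least $t/((1+t)(1+2t))$ to $\Phi_t-\Phi_{2t}$, so $\Phi_{2t}\to-\infty$. By lemma \ref{lem:moments}, $\mu(Q,\tau)-a_1\to-\infty$ for some fixed $\tau>0$. Fix $l$. If $Q_{i+2}>e^{-\tau}Q_i$ for some $i\geq b-l$, then $Q^\tau$ grows geometrically up to $i$, and its mean is at least $a_1-O(1)$. So eventually $Q_{i+2}\leq e^{-\tau}Q_i$ for all $i\geq b-l$, and
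$$\langle\chi_lP\rangle\geq(1-e^{-\tau})u_{-l}\geq(1-e^{-\tau})e^{\tau(l-1)/2}\langle P\rangle.$$
For large $l$ this contradicts equation \ref{eq:linear}.

So the number of blocks is bounded. We may assume that exactly $h$ steps tend to infinity and the rest are bounded. The difference $\sum_{i\geq2}a_i-a_1$ is bounded above because $\Phi_t$ is, and bounded below because $\langle P\rangle>0$. In particular $h\geq2$. Expand $P$ completely as a positive combination of terms $\chi_bQ$, with $Q$ a product of $\chi$'s, and let $Z_k$ be the sum of the weights. Each $Q$ has degree $b+O(1)$ and has $h-1$ factors of unbounded degree. Its coefficient $n$ places below the top is therefore $\asymp(n+1)^{h-2}$, once $k$ is large in terms of $n$. Hence for each large odd $l$ we eventually have $\langle\chi_lP\rangle\asymp Z_kl^{h-2}$, with constants independent of $l$. Equation \ref{eq:linear} forces $h=3$, so the subsequence is degenerate.
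\end{proof}

\begin{remark}
Degenerate sequences violate equation \ref{eq:polygon}, but they can be mixing. Take $G_k=T_1^nT_{2k+1}T_1^nT_{k+1}T_1^nT_{k+1}T_1^n$. For classes $x,y$ of cylinder cores, the polynomial $\lambda\,G_k(z)x\wedge y$ converges projectively to $F\chi_{2k}\chi_k^2$ as $n\to\infty$. Here $F$ has odd exponents, depends only on $x,y$, and has $F(1)\neq0$. By equation \ref{eq:bracket}, $\langle\chi_l\chi_{2k}\chi_k^2\rangle=l/2$ for even $l\leq2k$. So if $n=n(k)$ grows fast enough, the sequence is mixing with $\kappa_k=1/(8k^3)$.
\end{remark}

\subsection{Sets other than cylinders}
We use equation \ref{eq:rho} to define $\varrho$ for segments as well as closed geodesics. It is invariant under $\Gamma$. If $\hol(I)=(x,y)$, let $\omega(I)=\min(|x|,|y|)$. For a segment or open set $X$, let $N(X)$ be the sum of the integers $n$ such that $\Cyl_n$ meets $X$.

\begin{lemma}\label{lem:segment}
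Let $I$ be a segment with $\omega(I)\geq1$. Let $\eta$ be a segment or closed geodesic, in general position, whose slope has the opposite sign. Suppose $\varrho(\gamma_n,\eta)\in[\kappa_-,\kappa_+]$ whenever $\Cyl_n$ meets $I$. Then the distance from $\varrho(I,\eta)$ to $[\kappa_-,\kappa_+]$ is
$$O\big(\kappa_+N(I)/\omega(I)+1/\omega(\eta)\big).$$
\end{lemma}
\begin{proof}
We may assume $\hol(I)=(x,y)$ and $\hol(\eta)=(-x',y')$ with all four numbers positive. The segment $I$ passes through rectangles $O(x+y)$ times. Deform it, fixing its ends, to the path through the centers of these rectangles. This sweeps over each endpoint of $\eta$ at most $O(x+y)$ times. Between consecutive centers the path follows, in the positive direction, either $\gamma_1$ or half of some $\gamma_n$. One half of $\gamma_n$ leads from $\Pi_{n-1}$ to $\Pi_n$ and the other leads back, so the halves are used alternately. As a chain, the path is thus $\sum\alpha_n\gamma_n$ with $\alpha_n\geq0$, plus at most one half of each $\gamma_n$ involved, plus two segments inside rectangles. A segment in $\Pi_n$ meets $\eta$ at most $\#(\gamma_n\cap\eta)+\#(\gamma_{n+1}\cap\eta)+O(1)$ times. Therefore
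\begin{align*}
\hol(I)&=\textstyle\sum\alpha_n\hol(\gamma_n)+O(N(I)),\\
\#(I\cap\eta)&=\textstyle\sum\alpha_n\#(\gamma_n\cap\eta)+O\big(\kappa_+N(I)(x'+y')+x+y\big).
\end{align*}
All the numbers $\hol(\gamma_n)\wedge\hol(\eta)$ are positive. Divide by $xy'+yx'$.
\end{proof}

\begin{proposition}\label{prop:squares}
Let $G=G'G''G'''$, where the three matrices lie in $\Gamma$ and have positive entries, the smallest being $\Lambda',\Lambda'',\Lambda'''$. Let $A,B$ be open axis-parallel squares of side $\delta$, each inside a rectangle, and assume
$$\eps=\frac{N(G'''A)}{\delta\Lambda'''}+\frac{N(G'^{-1}B)}{\delta\Lambda'}\leq1.$$
Suppose $\varrho(G''\gamma_m,\gamma_n)\in[\kappa_-,\kappa_+]$ whenever $\Cyl_m$ meets $G'''A$ and $\Cyl_n$ meets $G'^{-1}B$. Then $|GA\cap B|/(|A||B|)$ lies within $O(\eps\kappa_++1/\Lambda'')$ of $[\kappa_-,\kappa_+]$.
\end{proposition}
\begin{proof}
By a change of variables, the ratio is the average of $\varrho(GI,I')$ over horizontal segments $I$ crossing $A$ and $I'$ crossing $B$. Apply lemma \ref{lem:segment} to the segment $G'''I$ and the curves $\eta=G''^{-1}\gamma_n$. Then apply it to the segment $G'^{-1}I'$ and $\eta=G''G'''I$.
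\end{proof}

Given $K$, a positive $G\in\Gamma$ with at least $6K$ blocks can be factored in this way so that $G'$ and $G'''$ consist of its first and last $2K$ blocks. We insert $JJ$ at the cuts where needed to stay in $\Gamma$. Two consecutive blocks with steps $a,a'$ have a product with all entries at least $\max(1,aa'/2)$. The smallest entry of a product of two positive matrices is at least twice the product of their smallest entries. Hence
\begin{equation}\label{eq:entries}
\text{a product of $2K$ blocks has all entries at least }2^{K-3}a_1a_2,
\end{equation}
where $a_1,a_2$ are its two largest steps.

\begin{corollary}
Assume equation \ref{eq:polygon}, and that every limit point of $G_k/\|G_k\|$ has kernel and image of irrational slope. Then $\kappa_k^{-1}|G_kA\cap B|\to|A||B|$ for all Jordan measurable $A,B\subset\D_m$ and all $m$.
\end{corollary}
\begin{proof}
It suffices to treat equal squares from a dyadic grid. Passing to a subsequence and absorbing sign matrices into $A,B$, we may assume that $G_k$ is positive, has constant determinant and converges projectively. By irrationality, for each $K$ the matrices $G'$ and $G'''$ are eventually independent of $k$. The last assertion of proposition \ref{prop:area} gives $N(G'''A)\ll K^2a_1(G''')a_2(G''')$, and similarly for $B$. So $\eps\ll K^22^{-K}$ by equation \ref{eq:entries}.

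Mixing lets us take $\kappa_\pm\sim\kappa_k$. Intersection numbers are integers, so the numbers $\varrho(G''\gamma_i,\gamma_j)$ with $i,j\leq2$ show that eventually $\kappa_k\Lambda''\gg1$, with an absolute constant. Using this with larger values of $K$, and equation \ref{eq:entries}, gives $\kappa_k\Lambda''\to\infty$ for fixed $K$. Apply proposition \ref{prop:squares}, let $k\to\infty$, and then let $K\to\infty$.
\end{proof}

\section{Distribution of orbits}\label{sect:orbits}

Fix any norm on $2\times2$ matrices. Let $\Prob_R$ be the uniform probability on $\Gamma_R$, let $\E_R$ be its expectation, and put $L=\log R$. Let $\xi_1>\xi_2>\ldots$ be the points of a Poisson process on $(0,\infty)$ with intensity $\frac4{\pi^2}\xi^{-2}d\xi$.

\begin{theorem}[The typical rate]\label{thm:typical}
For any cylinders $A,B$, the law of $L^3|GA\cap B|/(|A||B|)$ under $\Prob_R$ converges to that of $\K(\xi,0)$. This variable is almost surely positive and has mean $4\pi^2$.
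\end{theorem}

\begin{theorem}[Ergodic theorem]\label{thm:ergodic}
If $f\in L^1(S)\cap L^p(S)$ for some $p>1$, then equation \ref{eq:ergodic} holds almost everywhere, and in $L^1(\D_m)$ for every $m$. In particular,
$$\E_R|GA\cap B|\sim\frac{4\pi^2}{(\log R)^3}|A||B|$$
for all measurable sets $A\subset\D_m$ and $B\subset S$ of finite positive area. There is a nonnegative $f\in L^1(S)$ for which the averages in equation \ref{eq:ergodic} are unbounded at almost every point.
\end{theorem}

We use the following case of a theorem of Maucourant \cite{Mau}. As $R\to\infty$, the measures $R^{-2}\sum_{G\in\Gamma}\delta_{G/R}$ converge vaguely to a measure $\nu$ on rank one matrices. Up to a positive constant, $\nu$ is the image of Lebesgue measure $dv\,d\theta$ under $(v,\theta)\mapsto v\,(\cos\theta,\sin\theta)$, where $v\in\R^2$ is a column. It is invariant under left multiplication by $\GL(2,\Z)$, so each of the six cosets of $\Gamma$ has the same limit. In particular $\#\Gamma_R$ is asymptotic to a multiple of $R^2$.

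\subsection{Continued fractions}
A {\em run} of a word is a maximal power of $\sL$ or $\sR$. Let $d_1,d_2,\ldots$ be the lengths of the runs. As the $i$-th run is multiplied on, one column $v_i$ of the partial product stays fixed, and $v_{i+1}=v_{i-1}+d_iv_i$. Call the run {\em odd} if both entries of $v_i$ are odd. The odd runs of $M\in\M$ are exactly the middle runs of the blocks with step $a\geq2$, and have length $a-1$. Distinct twist blocks lie in distinct runs, and each block meets at most three runs. An element of $\Gamma_R$ has $O(L)$ runs.

Fix a small constant $c_0>0$. Call $G\in\Gamma_R$ {\em good} if $\|G\|\geq\sqrt R$, its word has at least $c_0L$ runs, and $\sum a_i\leq L^8$. For good $G$ and large $R$, factor the matrix of absolute values as $G'G''G'''$ as above, with $K=\lfloor\sqrt L\rfloor$.

\begin{lemma}\label{lem:statistics}
As $R\to\infty$, the following hold under $\Prob_R$.
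\begin{enumerate}
\item The probability that $G$ is not good is $O(L^{-6})$.
\item There is a $c_1>0$ with $\Prob_R(G\text{ is good and }a_4(G'')<y)\ll e^{-c_1L/y}$ for all $y\geq1$.
\item The sum of the steps of $G'$ and $G'''$ is $o(L)$ in probability.
\item The sequence $(a_i(G)/L)$ converges in law to $(\xi_i)$ in $\ell^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
An irrational direction in the positive quadrant has an infinite word, whose prefixes are the words $w$ with the direction in the cone spanned by the columns of $w$. Let $\Prob_\infty$ be the law of the word of $(u,1-u)$, with $u$ uniform in $(0,1)$. Its run lengths are the partial quotients of a random number whose density is bounded above and below. We use standard facts about these \cite{IK}. Given the past, the event $d_i\geq y$ has probability $\asymp1/y$, and each parity of $d_i$ has probability $\gg1$. By L\'evy's theorem, $\frac1n\log|v_n|\to\pi^2/(12\log2)$ almost surely.

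If $w$ has column sums $r,r'$, then $\Prob_\infty(w)=1/(rr')$. A word $ww'$ is determined by the positive integer vector $(x,y)^\top=w'(1,1)^\top$, and its norm is comparable to $rx+r'y$. So $O(R^2/(rr'))$ elements of $\Gamma_R$ have words beginning with $w$. Thus for any set of words,
\begin{equation}\label{eq:dominate}
\Prob_R(\text{some prefix lies in the set})\ll\Prob_\infty(\text{some prefix lies in the set}).
\end{equation}
By transposition the same holds for words read backward. In particular, the $i$-th run from either end has length at least $y$ with probability $O(1/y)$.

For (1), the conditions on $\|G\|$ and on $\sum a_i$ fail with probability $O(1/R)$ and $O(L^{-6})$. If $\|G\|\geq\sqrt R$ and there are fewer than $c_0L$ runs, then $\prod_{i\leq c_0L}(d_i+1)\gg\sqrt R$. Under $\Prob_\infty$ the square root of this product has mean $e^{O(c_0L)}$. So for small $c_0$ the event has probability $O(R^{-1/8})$.

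For (2), if $v_i$ is not odd then one parity of $d_i$ makes $v_{i+1}$ odd. So, given the past, two consecutive runs include an odd run of length at least $y$ with probability $\gg1/y$. Divide the indices between $c_0L/4$ and $c_0L/2$ into four equal intervals. If $a_4(G'')<y$, one interval contains no such run. Now use equation \ref{eq:dominate}.

For (3), with probability $1-O(L^{-1/6})$ none of the first or last $6K$ runs is longer than $L^{2/3}$. Their lengths, truncated there, have expected sum $O(K\log L)$.

For (4), first consider infinite words. The pair $(v_{i-1},v_i)$ modulo two lies in $\GL(2,\Z/2\Z)$. An even $d_i$ multiplies it by an element of order two, and an odd $d_i$ by an element of order three. The corresponding extension of the Gauss map is therefore a mixing Gibbs--Markov map, and so is exponentially $\psi$-mixing \cite{AD}. It preserves the product of Gauss measure and uniform measure, under which a run is odd and of length at least $y$ with probability $\sim1/(3y\log2)$. Fix $\eps>0$ and let $n_\pm=\lfloor(1\pm\eps)12L\log2/\pi^2\rfloor$. The Poisson limit theorem for mixing sequences \cite[\S5.7]{LLR} shows that the numbers $d_i/L$, over odd runs with $i\leq n_-$, converge to a Poisson process of intensity $(1-\eps)\frac4{\pi^2}\xi^{-2}d\xi$. By mixing, this holds for every absolutely continuous law of the direction.

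To pass to $\Prob_R$, treat each pattern of signs separately. This only changes the norm, so we may assume $G$ is nonnegative. Let $w$ consist of $n_-$ runs and the first letter of the next. Its columns have comparable lengths. The functions $X\mapsto\|wX\|/\|w\|$ on nonnegative matrices are thus homogeneous, equicontinuous and uniformly comparable to $\|X\|$. Their level sets, those of their limits, and the boundary of the nonnegative cone are $\nu$-null. Apply Maucourant's theorem to the coset $w^{-1}\Gamma$. Uniformly for $\|w\|\leq R^{1-\eps/2}$, the number of nonnegative $G\in\Gamma_R$ beginning with $w$ is asymptotic to
$$\nu\{X\geq0:\|wX\|\leq R\}=R^2\,\nu\{X:\|X\|\leq1,\ w^{-1}X\geq0\}.$$
After normalization, the right side is the probability of $w$ for a fixed absolutely continuous law of directions. By L\'evy's theorem these words $w$ have total probability tending to one. So the law of the first $n_-$ runs under $\Prob_R$ approaches this law in total variation.

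By L\'evy's theorem and equation \ref{eq:dominate}, there are at most $n_+$ runs with probability tending to one. The last $n_+-n_-$ runs include one longer than $yL$ with probability $O(\eps/y)$. Letting $\eps\to0$ gives convergence of the point processes. Finally $\E_R\sum_{a_i\leq yL}a_i^2\ll yL^2+L$, which gives convergence in $\ell^2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:typical}]
Along any sequence $R\to\infty$, Skorokhod's theorem lets us assume that the convergence in (4) is almost sure. Then $\sigma(G)^2/L^2\to\frac13\sum\xi_i^2$ by lemmas \ref{lem:shape} and \ref{lem:moments}. So theorem \ref{thm:rates} applies with $\beta=0$ and $x_4>0$, and gives the limit $\K(\xi,0)$.

The exponential formula for a Poisson process, with $\int_0^\infty(u-\sin u)u^{-3}du=\pi/4$, gives
$$\E\prod_i\frac{\sin\xi_it}{\xi_it}=e^{-t/\pi},\qquad\text{so}\qquad\E\,\K(\xi,0)=\frac2\pi\int_0^\infty t^2e^{-t/\pi}dt=4\pi^2.$$
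Fubini's theorem applies because the absolute value of the product also has exponentially decaying mean. For positivity, split $W(\xi,0)$ into its terms of odd and of even index. In each part the lengths tend to zero and have infinite sum. So each part has a continuous even density with full support, which is positive on an open dense set. Their convolution is positive at the origin.
\end{proof}

\subsection{Averages on a fine grid}
Fix $m$, and let $R$ be large. Put
$$Uf=\E_R[1_{\rm good}\,f\circ G],\qquad n=\lfloor2L^8\rfloor,\qquad\delta=2^{-\lfloor L^{1/4}\rfloor},\qquad\rho=e^{-L^{1/8}}.$$
Good elements map $\D_m$ into $\D_n$, by proposition \ref{prop:area}. The rectangles have integer sides, so they are tiled by squares of side $\delta$. Let $E$ be the operator which averages over each square.

\begin{lemma}\label{lem:grid}
For every $f\in L^1(S)$, $L^3EUEf\to4\pi^2\int f$ uniformly on $\D_m$.
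\end{lemma}
\begin{proof}
On a square $A\subset\D_m$, this function equals $\sum_Bk_R(A,B)\int_Bf$, where the sum is over squares $B\subset\D_n$ and
$$k_R(A,B)=L^3\,\E_R\Big[1_{\rm good}\frac{|GA\cap B|}{|A||B|}\Big].$$
It suffices to show that $k_R$ is bounded, and tends to $4\pi^2$ uniformly for $B$ in any fixed $\D_{m'}$.

Sign matrices permute the squares of each rectangle, so proposition \ref{prop:squares} applies. Both $G'''A$ and $G'^{-1}B$ lie in $\D_{2n}$. By equation \ref{eq:entries} the error is $O(n^2\delta^{-1}2^{-K})=o(L^{-3})$. By propositions \ref{prop:area} and \ref{prop:local}, we can always take $\kappa_+\ll(1+a_4(G''))^{-3}$. By lemma \ref{lem:statistics}(2), $1_{\rm good}L^3\kappa_+$ then has bounded second moment. Thus $k_R$ is bounded.

For $B\subset\D_{m'}$, let $\kappa_\pm$ be the extreme values of $\kappa_l(P)$, where $P$ is an entry of $G''(z)$ and $l$ is admissible and at most $m+m'+2$ plus the sum of the steps of $G'$ and $G'''$. These values do not depend on $A,B$. By lemma \ref{lem:statistics}(3) and (4), proposition \ref{prop:local} applies as in the preceding proof, and $L^3\kappa_\pm$ both converge in law to $\K(\xi,0)$. The second moment bound gives convergence of their means to $4\pi^2$.
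\end{proof}

\subsection{Oscillation inside the squares}
Choose a smooth function $0\leq\psi\leq1$ supported in the interiors of $\Pi_1,\ldots,\Pi_n$, equal to one on these rectangles outside the $\rho$-neighborhood of their sides, with $|\nabla\psi|\ll1/\rho$. Place the rectangles disjointly in the plane, with integer vertices. Then $\tilde Ug=\psi\,U(\psi g)$ and $E$ are operators on $L^2(\R^2)$.

\begin{lemma}\label{lem:averaging}
We have $\|\tilde U-E\tilde UE\|\ll L\rho^{-1}\delta^{1/6}$.
\end{lemma}
\begin{proof}
Let $\theta_G$ be the unit vector along the longer column of $G^{-1}$. Then $|G\theta_G|\ll R^{-1/2}$ for good $G$. A vector is the longer column of boundedly many elements of $\GL(2,\Z)$. Counting integer points in a sector, $\theta_G$ lies in a given arc of length $\alpha$ with probability $O(\alpha+1/R)$.

Let $\Delta_0$ be the Fourier projection to $|\zeta|\leq1$, and $\Delta_j$ the projection to $2^{j-1}<|\zeta|\leq2^j$. Let $g=\Delta_jg$ have norm one, and put $\phi_G=1_{\rm good}\,\psi\cdot((\psi g)\circ G)$, so that $\tilde Ug=\E_R\phi_G$. The chain rule gives
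$$\|\phi_G\|\leq1,\qquad\|\partial_{\theta_G}\phi_G\|\ll\rho^{-1}(1+2^jR^{-1/2}),\qquad\|\nabla\phi_G\|\ll\rho^{-1}2^jR.$$
Split the expectation according to whether $|\zeta\cdot\theta_G|\leq\alpha|\zeta|$. The Cauchy--Schwarz inequality gives
$$|\E_R\hat\phi_G(\zeta)|^2\ll(\alpha+R^{-1})\E_R|\hat\phi_G(\zeta)|^2+(\alpha|\zeta|)^{-2}\E_R\big|\widehat{\partial_{\theta_G}\phi_G}(\zeta)\big|^2.$$
Take $\alpha=\delta^{1/3}$ and integrate. Together with the gradient bound, this shows
$$\|\Delta_l\tilde U\Delta_j\|\ll\rho^{-1}\min(\delta^{1/6},R2^{-|j-l|})$$
when $l\geq j$ and $2^l\geq\delta^{-1/2}$. The adjoint has the same form with $G^{-1}$ in place of $G$, so the bound holds whenever $2^{\max(j,l)}\geq\delta^{-1/2}$. Let $\Delta$ be the sum of the $\Delta_j$ with $2^j<\delta^{-1/2}$. Schur's test gives $\|\tilde U-\Delta\tilde U\Delta\|\ll L\rho^{-1}\delta^{1/6}$. Poincar\'e's inequality on the squares gives $\|(1-E)\Delta\|\ll\delta^{1/2}$. The lemma follows from these two bounds.
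\end{proof}

\begin{proof}[Proof of convergence in theorem \ref{thm:ergodic}]
We claim that
\begin{equation}\label{eq:remainder}
\|\E_R[f\circ G]-EUEf\|_{L^1(\D_m)}\ll L^{-6},
\end{equation}
with a constant depending on $f$ and $m$. Elements which are not good contribute $O(L^{-6})$. So we must bound $(U-EUE)f$ on $\D_m$, where only the values of $f$ on $\D_n$ matter. We may assume $p<\infty$. The part of $f$ where $|f|>\rho^{-1/2}$ has $L^1$ norm $O(\rho^{(p-1)/2})$, and $U$ and $E$ are contractions of $L^1$. Let $g$ be the remaining part on $\D_n$. Since $\{\psi<1\}\cap\D_n$ has area $O(\rho n^2)$, replacing $U$ by $\tilde U$ costs $O(\rho^{1/2}n^2)$. Finally $\|g\|_2\ll\rho^{-1/2}n^{3/2}$, and we apply lemma \ref{lem:averaging}. These three errors decay faster than any power of $L$, which proves the claim.

Equation \ref{eq:remainder} and lemma \ref{lem:grid} give convergence in $L^1(\D_m)$. Along $R=(1+\eps)^k$ the normalized errors $O(L^{-3})$ are summable, so convergence along this sequence holds almost everywhere. For $f\geq0$ the sum over $\Gamma_R$ increases with $R$, while $\#\Gamma_R/L^3$ changes by a factor $(1+\eps)^2+o(1)$ between consecutive terms. Let $\eps\to0$ and $m\to\infty$ along sequences.
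\end{proof}

\subsection{Failure for integrable functions}

\begin{proof}[Proof of the last assertion of theorem \ref{thm:ergodic}]
The central element $-1\in\Gamma$ rotates each rectangle by $\pi$. Its nonsingular fixed points are the centers $p_n$ of the $\Pi_n$ and the midpoint $p_0$ of the vertical side of $\Pi_1$. So $\Gamma$ permutes these points. Define
$$f(p_n+u)=(n+1)^{-1.1}|u|^{-2}\big|\log|u|\big|^{-1.1}\qquad\text{for }0<|u|<1/4,$$
and let $f$ vanish elsewhere. Then $f\in L^1(S)$.

Consider $x=p_m+v\in\Pi_m$. Applying a sign matrix, which changes norms by a bounded factor, we may assume $v$ is positive. Let $w$ consist of the first $i$ runs of the word of $v$ and one more letter. Its columns have comparable lengths, so $|w^{-1}v|\asymp1/\|w\|$. For almost every $v$ we have $\log\|w\|\asymp i$. Also $w$ has $O(i^{1.1})$ letters, by the ergodic theorem for the Gauss map applied to $d_1^{10/11}$. Multiply $w^{-1}$ on the left by one of six coset representatives to get $G\in\Gamma$, and put $R=\|G\|$. As $\Gamma$ has finite index in $\GL(2,\Z)$, the word length of $G$ in $\Gamma$ is $O(L^{1.1})$. Hence $Gx=p_n+Gv$ with $n\ll L^{1.1}$ and $|Gv|\asymp1/R$. This one element contributes
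$$L^3f(Gx)/\#\Gamma_R\gg L^{3-1.21-1.1},$$
which tends to infinity with $i$.
\end{proof}

\section{Appendix}\label{sect:appendix}

\subsection{Log-concavity}
Say that two distributions are {\em $r$-close} if they can be coupled so as to differ by at most $r$.

\begin{proof}[Proof of lemma \ref{lem:shape}]
A product of $\chi$'s is a sum of $\chi$'s. This proves the first claim, and shows that the coefficients are symmetric and unimodal.

Take a column of two Laurent polynomials, one with even and one with odd exponents. Record it by the coefficient sequence $h$ of their sum. Multiplication by $T_a(z)$ or $T_a^\top(z)$ gives a column of the same kind, with
$$h'_j=\sum_{|i-j|\leq r_j}h_i,$$
where $r_j$ alternates between $a-1$ and $a$. Both ends of the window are nondecreasing in $j$. So all $2\times2$ minors of this $\Z\times\Z$ matrix are nonnegative. By the Cauchy--Binet formula, the same is true of the matrix describing any $M(z)$ with $M\in\M$. Its $(j,i)$ entry is the coefficient of $z^{j-i}$ in the entry of $M(z)$ selected by the parities of $j$ and $i$.

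Rows $j,j+2$ and columns $i,i+2$ give log-concavity of each entry. This passes to products and to the distributions $P^\tau$. If $P,P'$ are nonzero entries in one column of $M(z)$, then rows $j,j+1$ give
$$P_dP'_{d'+1}\geq P_{d'}P'_{d+1}\qquad\text{for }d>d'.$$
This likelihood ratio inequality shows that $(P')^0$ shifted by $-1$ is stochastically smaller than $P^0$. By symmetry its shift by $+1$ is stochastically larger. So the two are $1$-close. Adjacent columns give the same for entries in one row. Hence any two nonzero entries are $2$-close. Expanding a matrix product, we deduce the following.

\begin{quote}
(C) If $M=M_1\cdots M_r$ in $\M$, then the distribution of a nonzero entry of $M(z)$ is $2r$-close to that of any product of nonzero entries, one from each $M_i(z)$.
\end{quote}

Standard deviations of $r$-close distributions differ by at most $r$. With $z=e^\tau$ we have $c=\cosh2\tau$, so $\sigma(P)^2=4\frac d{dc}\log P|_{c=1}$. The entries of $G_c$ differ from those of $G(z)$ by factors $1$ or $(\lambda/2)^{\pm1}$. So $4V(G)$ is a weighted average of the variances of the entries, up to an error of at most one. This gives $\sigma(P)=\sigma(G)+O(1)$ for entries of $M(G)(z)$. By the proof of proposition \ref{prop:stable}, multiplication by a generator changes the index of one end factor by at most one. By (C), this changes the standard deviations by $O(1)$.
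\end{proof}

\subsection{Means and variances}

\begin{proof}[Proof of lemma \ref{lem:moments}]
Means and variances add under products, so let $P$ be one entry of a product of blocks $M_1\cdots M_r$. In this proof $a_l$ is the step of $M_l$. Expand $P$ as a sum over paths of matrix indices, and give each path probability proportional to its value at $z=e^\tau$, with $0\leq\tau\leq1$. A path selects from $M_l(z)$ a multiple of some $\chi_{b_l}$ with $|b_l-a_l|\leq1$. Each $\chi_b$ is symmetric, so
\begin{equation}\label{eq:paths}
\sigma(P)^2=\sum_l\E_0\frac{b_l^2-1}3\qquad\text{and}\qquad\mu(P,\tau)=\sum_l\E_\tau\,\mu(\chi_{b_l},\tau).
\end{equation}
This gives the expansion of $\sigma(P)^2$, and $\sigma(P)\ll s_1$.

For lower bounds we need $b_l\geq2$ often enough. This is automatic if $a_l\geq3$. Let $x$ be the row vector preceding $M_l$ in the product and $y$ the column vector following it. Suppose $M_l=T_1^n$ and $1<l<r$. Each neighbor is a power of $T_1^\top$ or has four comparable entries, so $x_2\gg x_1$ and $y_1\gg y_2$. The three entries of $M_l$ have weights $x_1y_1$, $x_2y_2$ and $n\lambda x_2y_1$. Hence $b_l=2$ with probability $\gg1$. The transposed case is the same. If $a_l=2$ and $a_{l-1}\geq2$, then $x_1\asymp x_2$, so the only entry equal to $\chi_1$ has weight at most a constant times that of the other entry in its column. Every other block of step $2$ is first or follows a twist block. Thus, if $n_0$ blocks have step at most two, the expected number of them with $b_l\geq2$ is $\gg n_0-O(1)$. With equation \ref{eq:paths}, this gives $1+\sigma(P)\gg1+s_1$.

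Now let $b\geq2$ and $|b-a|\leq1$. With $F(y)=\coth y-1/y$, the mean $\mu=\mu(\chi_b,\tau)$ equals $bF(b\tau)-F(\tau)$. The function $F$ is increasing, $F(y)\asymp\min(y,1)$, and $1-F(y)\asymp\min(1,1/y)$. Therefore, for small $\tau$,
$$\mu\asymp a\min(a\tau,1)\qquad\text{and}\qquad a-\mu\asymp\min(a,1/\tau).$$
For the second estimate, use $a-\mu=b(1-F(b\tau))+O(1)$ when $a$ is large, and $\mu=O(\tau)$ when $a$ is bounded. Consequently $\mu=a^2/(a+t)$ with $t=a(a-\mu)/\mu\asymp1/\tau$. Insert this in equation \ref{eq:paths}. Terms with $b_l=1$ vanish, so the upper bound follows. For the lower bound, the blocks of step at most two contribute $\gg\tau(n_0-O(1))$, which suffices when $C$ is large.
\end{proof}

\subsection{The random flight}

\begin{proof}[Proof of lemma \ref{lem:limit}]
Fix a small $\eps>0$ different from all the $x_i$. Cut out each block with step greater than $\eps\sigma$. Cut the rest into consecutive pieces with sum of squared steps at most $2\eps^2\sigma^2$. Since $s_1\asymp\sigma$, we need only $O(\eps^{-2})$ pieces. By (C), $P^0$ is $O(\eps^{-2})$-close to a sum of independent symmetric variables, one for each large block and one for each piece.

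After division by $\sigma$, the large blocks converge to uniform variables on $[-x_i,x_i]$, for the $x_i>\eps$. The total variance of the other pieces therefore tends to $\beta_\eps^2=1-\frac13\sum_{x_i>\eps}x_i^2$. By log-concavity and equation \ref{eq:max}, each rescaled piece has exponential tails at scale $O(\eps)$. So their third absolute moments have sum $O(\eps)$. For fixed $t$, the rescaled characteristic function is then within $O(\eps)+o(1)$ of
$$e^{-\beta_\eps^2t^2/2}\prod_{x_i>\eps}\frac{\sin x_it}{x_it}.$$
Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:plateau}]
Otherwise, pass to a subsequence on which $\sigma(P_j-P_{j'})/P(1)\to0$ and lemma \ref{lem:limit} applies. Choose $y$ with $x_1<y<\liminf j'/\sigma$. By unimodality, the limit law has constant density on $(0,y)$. By equation \ref{eq:max} it has no atom, so $W=W(x,\beta)$ is almost surely nonzero. Since $W$ is rotation invariant, the density of a coordinate at $t>0$ is $\E[1_{|W|>t}/(2|W|)]$. It follows that $|W|\geq y$ almost surely.

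However, $|x_1-x_2+\ldots\pm x_h|\leq x_1$ for every $h$. With positive probability the first $h$ unit vectors lie close to alternating directions along a line, while the Gaussian term and the remaining terms are small, provided $h$ is large. So $|W|<y$ with positive probability, a contradiction.
\end{proof}

\end{document}
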